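\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
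\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rg}{Rg}

\begin{document}

\title{Nonlinear stability of sources and other defects\\ in parabolic systems with conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that spectral stability implies nonlinear stability for time-periodic defects of semilinear parabolic systems of any order with any number of conservation laws. The defect joins two periodic wave trains and may have arbitrary amplitude. The characteristics of the modulation equations on either side must have distinct nonzero speeds, but they may point toward the defect or away from it. Small integrable perturbations decay at heat-kernel rates after a phase modulation, and the solution converges locally to a space-time translate of the defect. For sources we obtain pointwise bounds and exponential convergence. This extends the theorem of Beck, Nguyen, Sandstede and Zumbrun on sources in reaction-diffusion systems. It settles their problem on conservation laws for strictly hyperbolic, noncharacteristic defects that are not overcompressive, and it proves the bounds that they conjectured for systems of higher order.
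\end{abstract}

\section{Introduction}

A source is an interface between two periodic wave trains that emits waves to both sides and thereby selects the surrounding pattern. Beck, Nguyen, Sandstede and Zumbrun \cite{BNSZ} proved that spectrally stable sources of reaction-diffusion systems are nonlinearly stable under small perturbations with Gaussian decay. They asked for a corresponding theory in the presence of conservation laws, where more types of defects can occur, and they made a conjecture about systems of higher order. We treat both questions here.

\subsection*{Wave trains and defects}

Consider the system
\begin{equation}\label{pde}
u_t=(-1)^{r+1}D\partial_x^{2r}u+\sum_{j=0}^{2r-1}\partial_x^j f_j(u),\qquad x\in\R,\quad u\in\R^N,
\end{equation}
where $r\ge1$, the $f_j$ are smooth, and the eigenvalues of the real matrix $D$ have positive real part. We suppose that the first $m$ components are conserved, where $0\le m\le N$. That is, $\Pi f_0\equiv0$, where $\Pi:\R^N\to\R^m$ selects these components. Then
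\begin{equation}\label{flux}
\Pi u_t=\partial_x\cF(u),\qquad \cF(u):=\Pi\Big((-1)^{r+1}D\partial_x^{2r-1}u+\sum_{j\ge1}\partial_x^{j-1}f_j(u)\Big).
\end{equation}
Reaction-diffusion systems have $r=1$ and $m=0$. The class also contains viscous conservation laws and the Swift--Hohenberg, Cahn--Hilliard and Kuramoto--Sivashinsky equations.

A defect is a solution that is periodic in time in a moving frame and approaches wave trains at spatial infinity. The form of \eqref{pde} is preserved by a change of frame and by a rescaling of time. We may therefore assume that the defect $\bar u$ satisfies
\[
\bar u(x,t+1)=\bar u(x,t),\qquad \bar u(x,t)-u_{\rm wt}^\pm(k_\pm x-t)\to0\quad\text{as }x\to\pm\infty .
\]
Slow modulations of the wavenumber and of the $m$ mean values of a wave train obey a system of $m+1$ conservation laws \cite{JNRZ}. Let $c_0^\pm,\dots,c_m^\pm$ be its characteristic speeds on the two sides. We call a characteristic \emph{outgoing} if $\pm c_j^\pm>0$ and \emph{incoming} if $\pm c_j^\pm<0$. The defect is a \emph{source} if all characteristics are outgoing. For $m=0$, the speeds $c_0^\pm$ are the group velocities, and this is the definition in \cite{SS,BNSZ}.

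\subsection*{Stability of defects}

A perturbation of a reaction-diffusion source shifts the core, and the resulting phase mismatch is carried away. Conservation laws change this picture in three ways. First, the linearization about a wave train generally has a Jordan block, so a localized excess of mass creates a phase shift that spreads without decaying. Second, one side of the defect may carry both incoming and outgoing characteristics, and then no exponential weight produces a spectral gap. Third, incoming waves may reach the core at arbitrarily late times, displace it, and generate new outgoing waves.

\subsection*{Main results}

We measure perturbations in the norm
\[
\|v\|_X:=\int_\R\|v\|_{L^\infty(x-1,x+1)}\dd x .
\]
The space $X$ contains $W^{1,1}(\R)$ and every measurable function that is $O((1+|x|)^{-1-\delta})$ for some $\delta>0$. Given shifts $\psi(x,t)$ and $\varphi(t)$, put
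\[
\Delta(x,t):=\big|u(x-\psi(x,t),t)-\bar u(x,t+\varphi(t))\big|+|\psi_x(x,t)|+\big|\psi_t(x,t)-\varphi'(t)/k_\pm\big|,\qquad \pm x>0 .
\]
The last term appears because a wave train responds only to the combination $\psi-\varphi/k_\pm$. Time derivatives are taken from the right. The hypotheses below, which are stated in \S\ref{s:hyp}, express the spectral stability of the wave trains and of the defect.

\begin{theorem}\label{main}
Assume Hypotheses~\ref{h:def}--\ref{h:ss}. There are $\eps_0,C>0$ with the following property. Let $u_0$ be bounded and $\psi_0$ Lipschitz, with
\[
\eps:=\|u_0(\cdot-\psi_0(\cdot))-\bar u(\cdot,0)\|_X+\|\psi_0'\|_X+|\psi_0(0)|\le\eps_0 .
\]
Then the solution $u$ of \eqref{pde} with initial value $u_0$ is global. There are Lipschitz functions $\psi(x,t)$ and $\varphi(t)$, with $\psi(\cdot,0)=\psi_0$ and $\varphi(0)=0$, such that for $t\ge0$ and $1\le p\le\infty$
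\[
\|\Delta(\cdot,t)\|_{L^p}\le C\eps(1+t)^{-\frac12(1-\frac1p)},\qquad |\varphi'(t)|\le C\eps(1+t)^{-\frac12},\qquad |\psi|+|\varphi|\le C\eps .
\]
Moreover, the limits $\psi_\infty=\lim_{t\to\infty}\psi(0,t)$ and $\varphi_\infty=\lim_{t\to\infty}\varphi(t)$ exist, and
\[
u(x,t)-\bar u(x+\psi_\infty,t+\varphi_\infty)\to0\qquad\text{as $t\to\infty$, locally uniformly in $x$.}
\]
\end{theorem}

For a source, define the two \emph{fans} $[t\min_jc_j^\pm,\,t\max_jc_j^\pm]$. For $\pm x\ge0$, let $\rho(x,t)$ be the distance from $x$ to the fan on the same side, and put
\[
\theta(x,t):=\exp\Big(-\frac{\eta\,\rho(x,t)^2}{1+t+\rho(x,t)}\Big).
\]

\begin{theorem}\label{source}
Suppose in addition that $\bar u$ is a source. Then there are $\eps_0,\eta,C>0$ such that the following holds.
\begin{enumerate}
\item[(i)] For all data in Theorem~\ref{main} and all $x$ between the two fans,
\begin{gather}
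\Delta(x,t)\le C\eps(1+t)^{-\frac12}\theta(x,t),\label{ptw}\\
|\psi-\psi_\infty|+|\varphi-\varphi_\infty|+|u(x,t)-\bar u(x+\psi_\infty,t+\varphi_\infty)|\le C\eps\,\theta(x,t).\nonumber
\end{gather}
\item[(ii)] Let $\psi_0=0$ and $|u_0(x)-\bar u(x,0)|\le\eps\e^{-a_0|x|}$ with $\eps\le\eps_0$, where $a_0>0$ is arbitrary and the constants may depend on it. Then \eqref{ptw} holds for all $x$. Beyond the fans,
\[
|\psi-\varphi/k_\pm|+|u(x,t)-\bar u(x,t)|\le C\eps\,\theta(x,t).
\]
\end{enumerate}
\end{theorem}

When $m=0$ the fans are rays. Distinguishing whether or not $\rho$ exceeds a large multiple of $1+t$, we obtain the following.

\begin{corollary}\label{cor}
For a source with $m=0$ and any $r\ge1$, and for data as in Theorem~\ref{source}(ii), there are $C,M,\eta>0$ such that
\[
\Delta(x,t)\le C\eps\sum_\pm(1+t)^{-\frac12}\e^{-\frac{(x-c_0^\pm t)^2}{M(1+t)}}+C\eps\,\e^{-\eta(|x|+t)} .
\]
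\end{corollary}

This is the bound of \cite[Theorem~1.1]{BNSZ} with the exponentially small correction conjectured in \cite[\S8]{BNSZ} for $r\ge2$. Theorem~\ref{source} also gives the plateau shape of the phase, and the exponential convergence in cones, that were found in \cite{BNSZ} for $r=1$. We use a different normalization of the shifts. In \cite{BNSZ} the temporal shift depends on $x$, whereas here the variation of the phase in $x$ is carried by $\psi$ alone.

\subsection*{Comparison with other results, and outline of the proof}

The closest result is \cite{BNSZ}, which builds on \cite{BNSZ1,BNSZ2}. Its spectral hypotheses imply ours; see Remark~\ref{r:old}. Sinks and transmission defects of reaction-diffusion systems were treated with exponential weights in \cite{SS,GSU}. Avery, Carter and de~Rijk \cite{ACR} developed a far-field/core method for pattern-forming fronts with an outgoing group velocity, and they note its relevance to sources. With conservation laws, nonlinear stability is known for a single wave train, by the work of Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ} and the papers cited there. It is also known for time-periodic Lax shocks with constant end states \cite{BSZ}. We know of no earlier stability theorem for the defects in Theorem~\ref{main} when $m\ge1$.

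Our proof uses only the period map $\Phi$ of the linearization. In \S\ref{s:tools} we introduce an operator $\cG$ that extracts the profile error and the phase gradient from a perturbation. The main linear estimate, Theorem~\ref{linear}, has the form
\[
|\cG\Phi^n(\Phi-1)^\sigma V|\lesssim(1+n)^{-\sigma/2}\cK_n|\cG V|,\qquad\sigma=0,1,
\]
up to local averaging. The kernel $\cK_n$ consists of Gaussians that follow the characteristics and scatter once at the core. We prove this for wave trains in \S\ref{s:wt} and for the defect in \S\ref{s:defect}. We also show that every forcing term that respects the conservation laws equals $(1-\Phi)Z$ plus a term localized at the core. It therefore gains a factor $n^{-1/2}$ away from the core. In \S\ref{s:nl} we follow the solution one period at a time and show that the nonlinear error is a forcing of this kind. Working with the period map avoids both spatial dynamics and the loss of derivatives caused by phase modulation.

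Several ideas come from earlier work. The use of the phase gradient to remove the Jordan block, and the class of modulated initial data, come from \cite{JNRZ} and its predecessors. Gaussian bounds by contour shifts are due in this setting to Zumbrun and Howard \cite{ZH}; see \cite{Co} for discrete time. The continuation of the resolvent by cutoffs is standard in scattering theory \cite{DZ}. The term localized at the core is the known obstacle for undercompressive shocks \cite{HZ}. We control it by a square-summable version of the ``vertical estimate'' of Yang and Zumbrun \cite{YZ}. The optimization over exponential weights in \S\ref{s:ptw} is the method of Davies \cite{Da}.

\paragraph{Notation:} We write $A\lesssim B$ for $A\le CB$, with $C$ independent of the data, space and time. We set $\br n=1+n$ and let $\chi_\pm$ be the indicator function of $\{\pm x>0\}$. The space $L^\infty_a$ has the norm $\sup\e^{-a|x|}|v(x)|$. The letter $\eta$ denotes a small positive rate. It may be smaller on the right side of an inequality than on the left, and it is decreased only finitely many times. The same applies to the objects defined in terms of $\eta$ in \S\ref{s:tools}, all of which increase as $\eta$ decreases.

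\section{Hypotheses}\label{s:hyp}

Equation \eqref{pde} is locally well posed in $L^\infty$, and its bounded solutions are smooth for $t>0$.

\begin{hypothesis}\label{h:def}
The function $\bar u$ is a bounded solution of \eqref{pde} with period $1$ in $t$. There are solutions $u_\pm(x,t)=u^\pm_{\rm wt}(k_\pm x-t)$, with $k_\pm\ne0$ and with $u_{\rm wt}^\pm$ nonconstant and $1$-periodic, such that $\bar u-u_\pm$ decays exponentially as $x\to\pm\infty$, uniformly in $t$. The functions $\bar u_x(\cdot,0)$ and $\bar u_t(\cdot,0)$ are linearly independent.
\end{hypothesis}

By parabolic regularity, the derivatives of $\bar u-u_\pm$ decay at the same rate. Put
\[
U=\bar u(\cdot,0),\qquad \dot U=\bar u_t(\cdot,0),\qquad \cN=\operatorname{span}\{U',\dot U\},\qquad U_\pm=u_\pm(\cdot,0),\qquad p_\pm=1/|k_\pm| .
\]
Let $\Phi(t,s)$ be the solution operator of the linearization about $\bar u$, and let $\Phi=\Phi(1,0)$. Define $\Phi_\pm(t,s)$ and $\Phi_\pm$ in the same way for $u_\pm$. Then $\Phi$ is the identity on $\cN$, and $\Phi_\pm U_\pm'=U_\pm'$. In the linear theory all functions may be complex-valued. Let $\hat\Phi_\pm(\xi)$ be the restriction of $\Phi_\pm$ to the \emph{Bloch functions}, that is, to the locally bounded $v$ with $v(x+p_\pm)=\e^{\ii\xi p_\pm}v(x)$. This operator is compact.

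\begin{hypothesis}\label{h:wt}
For real $\xi$ with $0<|\xi|\le\pi/p_\pm$, the spectrum of $\hat\Phi_\pm(\xi)$ lies in the open unit disk. The same holds at $\xi=0$, except for the eigenvalue $1$, which has algebraic multiplicity $m+1$. For small $\xi$ it splits into eigenvalues $\e^{\lambda_j^\pm(\xi)}$ with
\[
\lambda_j^\pm(\xi)=-\ii c_j^\pm\xi-d_j^\pm\xi^2+O(|\xi|^3),\qquad d_j^\pm>0,\qquad j=0,\dots,m .
\]
For each sign, the numbers $c_0^\pm,\dots,c_m^\pm$ are real, distinct and nonzero.
\end{hypothesis}

Apart from the condition $c_j^\pm\neq0$, these are the usual assumptions of diffusive stability and strict hyperbolicity \cite{JNRZ}.

Let $\cR_j^\pm$ be the set of locally uniform limits, as $\xi\to0$, of functions $V_\xi-\alpha_\xi U_\pm'$, where $\alpha_\xi\in\C$ and $V_\xi$ lies in the eigenspace of $\hat\Phi_\pm(\xi)$ for $\e^{\lambda_j^\pm(\xi)}$. By Lemma~\ref{l:spec} below, this is a linear space of functions with at most linear growth. Its elements describe a constant phase shift together with a constant modulation in the $j$th characteristic field. Let $\cR^\pm_{\rm out}$ be the span of $U_\pm'$ and the spaces $\cR_j^\pm$ with $\pm c_j^\pm>0$.

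\begin{hypothesis}\label{h:ss}
\begin{enumerate}
\item[(i)] The operator $\Phi$ has no eigenvalue $z\ne1$ with $|z|\ge1$ on $L^2(\R)$.
\item[(ii)] Let $V$ be locally bounded, and suppose that $V-V_\pm$ decays exponentially as $x\to\pm\infty$ for some $V_\pm\in\cR_{\rm out}^\pm$. If $(\Phi-1)V\in\cN$, then $V\in\cN$.
\end{enumerate}
\end{hypothesis}

Part (ii) says that, to linear order, the defect cannot change its shape, speed or frequency unless a wave comes in. It plays the role of the Evans function condition at the origin for viscous shocks.

\begin{remark}\label{r:old}
In \cite{BNSZ} the source is assumed to be stable in $L^2(\e^{-2a|x|}\dd x)$ for small $a>0$. Precisely, the spectrum of $\Phi$ on this space lies in the open unit disk except for the eigenvalue $1$, whose generalized eigenspace is $\cN$. This implies (i). It also implies (ii), because $V$ lies in the weighted space and $(\Phi-1)^2V=0$. For $D$ positive, the remaining hypotheses of \cite{BNSZ}, together with Lemmas~2.3 and~2.4 there, give Hypotheses~\ref{h:def} and~\ref{h:wt} with $m=0$.
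\end{remark}

\begin{remark}
Every such source gives an example with a conservation law and an incoming characteristic. Couple it to a tracer $\varrho$ by
\[
\varrho_t=\varrho_{xx}-c\varrho_x+(\varrho^2)_x,\qquad u_t=Du_{xx}+c_{\rm d}u_x+f(u)+\varrho\,b(\varrho,u),
\]
where $b$ is smooth and $c$ differs from zero and from the group velocities. The linearization about $(0,\bar u)$ is triangular, and Hypothesis~\ref{h:wt} holds with the additional speed $c$ on both sides. An $L^2$ eigenfunction has no tracer component. In (ii), the tracer component of $V$ is a tempered fixed point of a heat flow, hence a polynomial. It decays on the side where $c$ is incoming, so it vanishes. Thus Hypothesis~\ref{h:ss} follows from Remark~\ref{r:old}.
\end{remark}

\section{Separating the phase from the profile}\label{s:tools}

\subsection{Weights and Gaussian templates}

Define
\[
\cE h:=\e^{-\eta|\cdot|}*h,\qquad [v](x):=\int_\R\e^{-\eta|x-y|}\|v\|_{L^\infty(y-1,y+1)}\dd y .
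\]
Then $|v|\lesssim[v]\lesssim\|v\|_X$, and $\|[v]\|_{L^1}$ is equivalent to $\|v\|_X$. The function $[v]$ varies slowly:
\begin{equation}\label{slow}
[v](x)\le\e^{\eta|x-y|}[v](y).
\end{equation}
With $\omega_n(y):=y^2/(\br n+|y|)$, put
\[
g_n^\pm(x):=\br n^{-\frac12}\sum_{j=0}^m\e^{-\eta\omega_n(x-c_j^\pm n)},\qquad g_n:=g_n^++g_n^- .
\]
For $h\ge0$, define
\[
G_nh:=\sum_\pm g_n^\pm*(\chi_\pm h),\qquad \cK_nh(x):=G_nh(x)+\sum_{s=0}^ng_{n-s}(x)\,G_sh(0).
\]
The last sum represents waves that reach the core at time $s$ and leave it again.

\begin{lemma}\label{l:temp}
For every $a>0$ there is $\beta>0$ such that, for $\sigma=0,1$,
\begin{gather}
g_n\lesssim\br n^{-\frac12},\qquad \|g_n\|_{L^1}\lesssim1,\qquad \sum_ng_n(x)\lesssim1,\qquad g_n(x)\lesssim\e^{a|x|-\beta n},\label{g1}\\
\e^{-\eta(|x|+n)}+\sum_{s=0}^n\e^{-\eta s}\br{n-s}^{-\frac\sigma2}\cE g^\pm_{n-s}\lesssim\br n^{-\frac\sigma2}g_n^\pm .\label{g2}
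\end{gather}
Furthermore, $\cE\lesssim\cK_0$ and $\cE\cK_n+\cK_n\cE+\cK_{n-1}\lesssim\cK_n$, and
\begin{equation}\label{K}
\|\cK_nh\|_{L^p}\lesssim\|h\|_{L^p}\ \ (p=1,\infty),\qquad \|\cK_nh\|_{L^\infty}\lesssim\br n^{-\frac12}\|h\|_{L^1},\qquad \sum_n\cK_nh(x)\lesssim\|h\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\omega_n(y)$ is $1$-Lipschitz in $y$ and in $n$, and it is comparable to $\min\{y^2/\br n,|y|\}$. Since $c_j^\pm\ne0$, this gives \eqref{g2} and all of \eqref{g1} except the sum over $n$. In that sum, fix one speed $c$. The terms with $|x-cn|>|c|n/2$ are exponentially small in $n$. In the other terms $n$ is comparable to $|x|$, and they form a normalized Gaussian sum of width $(1+|x|)^{1/2}$.

The bounds \eqref{K} follow from \eqref{g1}; for the second one, split the sum over $s$ at $n/2$. The comparisons between kernels follow from \eqref{g2}. For $\cK_n\cE$ we also use $\chi_\pm\cE h\le\cE(\chi_\pm h)+\e^{-\eta|x|}\cE h(0)$, which gives $G_n\cE h\lesssim G_nh+g_n\,\cE h(0)$, and we note that $g_s(0)\,\cE h(0)\lesssim G_sh(0)$.
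\end{proof}

\subsection{Local operators and core operators}

Consider linear operators on functions with at most slow exponential growth. We call $A$ \emph{local} if $[Av]\lesssim[v]$, and a \emph{core operator} if $[Av](x)\lesssim\e^{-\eta|x|}[v](0)$. Core operators are local by \eqref{slow}. The commutator of a local operator with $\chi_\pm$ is a core operator, because $|x-y|=|x|+|y|$ when $xy\le0$.

Let $\|v\|_{\nu,x_0}=\sup\e^{-\nu|x-x_0|}|v(x)|$. The standard bounds for the fundamental solution of the principal part of \eqref{pde} \cite[Chapter~9]{Fr}, Duhamel's formula and the singular Gronwall inequality give
\begin{equation}\label{parab}
\|\Phi(t,s)\partial_x^jv\|_{\nu,x_0}\lesssim(t-s)^{-\frac j{2r}}\|v\|_{\nu,x_0},\qquad0\le j<2r,\quad0\le s<t\le2,
\end{equation}
uniformly in $x_0\in\R$ and $0\le\nu\le1$. By interior estimates, each $\partial_x^j\Phi$ is also bounded in these norms. The same holds for $\Phi_\pm$. In particular, $\Phi$ and $\Phi_\pm$ are local. The coefficients of the two linearizations differ by $O(\e^{-\eta|x|})$ on $\pm x>0$. Duhamel's formula and \eqref{parab} therefore show that $\chi_\pm(\Phi-\Phi_\pm)$ is a core operator.

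We also need the linearized flux
\[
JV:=\int_0^1\cF'(\bar u)\Phi(t,0)V\dd t,
\]
defined at first as a distribution in $x$. By \eqref{flux} and periodicity in time,
\begin{equation}\label{J}
\partial_xJV=\Pi(\Phi V-V),\qquad JU'=\int_0^1\partial_x\cF(\bar u)\dd t=0 .
\end{equation}
Thus $JV$ is locally Lipschitz. The same statements hold for the wave trains.

\subsection{The phase of a perturbation}

Choose $\vartheta\in C_c^\infty(\R)$ with $\vartheta\ge0$ and $\int\vartheta=1$, positive on an interval so long that $\vartheta*|U'|^2$ and $\vartheta*|U_\pm'|^2$ are bounded away from zero. Choose a functional $\tau(V)=\int\tau_0\cdot V$, with $\tau_0\in C_c^\infty$ real, such that $\tau(U')=0$ and $\tau(\dot U)=1$. Define
\[
\psi[V]:=\frac{\vartheta*\big(U'\cdot(V-\tau(V)\dot U)\big)}{\vartheta*|U'|^2},\qquad w[V]:=V-\psi[V]U'-\tau(V)\dot U,
\]
\[
\cG V:=\big(w[V],\psi[V]'\big),\qquad PV:=\psi[V](0)\,U'+\tau(V)\dot U .
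\]
Then $P$ is a projection onto $\cN$, and $\cG$ vanishes on $\cN$. Define $\psi_\pm[V]$, $w_\pm[V]$, $\cG_\pm$ and $P_\pm$ by the same formulas, with $U_\pm$ in place of $U$ and with $\tau=0$.

Since $\dot U+U'/k_\pm$ decays exponentially as $x\to\pm\infty$, the terms of $\cG V$ that contain $\tau(V)$ are exponentially localized. Hence $\cG$ and $\cG_\pm$ are local, and $\chi_\pm(\cG-\cG_\pm)$ is a core operator. Combining this with the preceding subsection, we find that
\begin{equation}\label{core}
A\chi_\pm-\chi_\pm A_\pm\quad\text{and}\quad\chi_\pm A-A_\pm\chi_\pm\quad\text{are core operators for }A=\Phi,\ \cG .
\end{equation}

If $A$ is local and $AU'=0$, then
\begin{equation}\label{mod}
[A(w+\psi U')]\lesssim[(w,\psi')] .
\end{equation}
To see this near a point $x$, replace $\psi$ by $\psi-\psi(x)$ and integrate $\psi'$. In particular, $[AV]\lesssim[\cG V]$ if $A$ is local and vanishes on $\cN$. The same integration gives
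\begin{equation}\label{P}
[(1-P)V](0)+|P(\Phi-1)V|\lesssim[\cG V](0).
\end{equation}
These statements hold for the wave trains as well. Finally, for small $a>0$, let $\cD$ be the space of functions with
\[
\|F\|_{\cD}:=\|F\|_{L^\infty}+\|\cG F\|_{L^\infty_{-a}}<\infty,
\]
and define $\cD_\pm$ using $\cG_\pm$. By \eqref{core}, multiplication by $\chi_\pm$ maps $\cD$ to $\cD_\pm$ and $\cD_\pm$ to $\cD$. Both spaces contain $L^\infty_{-a}$.

\section{Estimates for the wave trains}\label{s:wt}

In this section we fix one wave train and drop the index $\pm$. Thus $\Phi$, $U$, $\cG$, $P$, $\cD$ and $g_n$ refer to that wave train.

Identify a function with the sequence of its restrictions to the cells $(lp,(l+1)p)$. A local operator $A$ that commutes with translation by $p$ is then a convolution with an exponentially decaying sequence of operators $A_l$ on $L^\infty(0,p)$. Its symbol $\hat A(\xi)=\sum_lA_l\e^{-\ii\xi lp}$ is the restriction of $A$ to the Bloch functions. The symbol is periodic and analytic in a strip about the real axis, and
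\begin{equation}\label{inv}
A_l=\frac p{2\pi}\int_{-\pi/p}^{\pi/p}\e^{\ii\xi lp}\hat A(\xi)\dd\xi .
\end{equation}
Conversely, every periodic symbol that is analytic in a strip defines a local operator.

Put
\[
\cH(w,\kappa):=w+U'\int_0^x\kappa,\qquad\Psi:=\cG\Phi\cH .
\]
Then $\cH\cG=1-P$ and $\cG\Phi=\Psi\cG$. By \eqref{mod}, $\Psi$ is local. It commutes with translation by $p$, because $\cG\Phi U'=0$.

\begin{lemma}\label{l:spec}
There are rank-one projections $E_j(\xi)$, analytic near $\xi=0$ together with the $\lambda_j(\xi)$, such that
\begin{equation}\label{split}
\hat\Psi(\xi)^n=\sum_{j=0}^m\e^{n\lambda_j(\xi)}E_j(\xi)+O(\e^{-\eta n})
\end{equation}
near $\xi=0$. For the other real $\xi\in[-\pi/p,\pi/p]$ we have $\hat\Psi(\xi)^n=O(\e^{-\eta n})$. If $Q$ is $p$-periodic and $\int_0^p\Pi Q=0$, then $E_j(0)\cG Q=0$ for all $j$. Finally, $\cR_j=\cH\Rg E_j(0)+\C U'$.
\end{lemma}

\begin{proof}
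For $\xi\notin(2\pi/p)\Z$, every Bloch function $\kappa$ has a unique primitive that is a Bloch function. Using this primitive in the definition of $\cH$ gives an operator $\cH_\xi$ with $\cH_\xi\hat\cG(\xi)=1$ and $\hat\Psi(\xi)=\hat\cG(\xi)\hat\Phi(\xi)\cH_\xi$. Hence the compact operators $\hat\Psi(\xi)$ and $\hat\Phi(\xi)$ have the same nonzero eigenvalues, with the same algebraic multiplicities. By continuity this remains true at $\xi=0$.

On periodic pairs, consider the surjective map
\[
\ell(w,\kappa):=\Big(\int_0^p\kappa,\ \int_0^p\Pi\cH(w,\kappa)\Big)\in\C^{1+m}.
\]
We claim that $\ell\hat\Psi(0)=\ell$. Let $V=\cH(w,\kappa)$ and $\bar\kappa=\int_0^p\kappa$, so that $V(\cdot+p)=V+\bar\kappa U'$. The function $\Phi V$ satisfies the same relation, so $\psi[\Phi V]$ increases by $\bar\kappa$ over one period. This proves the claim for the first component. By \eqref{J}, $JV$ is periodic and thus $\int_0^p\Pi(\Phi V-V)=0$. Since $U'$ has mean zero, the claim follows for the other components.

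The map $\ell$ therefore vanishes on the spectral complement of the eigenvalue $1$ of $\hat\Psi(0)$. By counting dimensions, it is an isomorphism on the generalized eigenspace. Consequently $\hat\Psi(0)$ is the identity on that space, and $\ker\ell$ is exactly the spectral complement. In an analytic basis of the perturbed spectral subspace \cite{Ka}, $\hat\Psi(\xi)$ has a matrix $1+\xi B(\xi)$ with $B$ analytic. The eigenvalues $-\ii c_j$ of $B(0)$ are simple, so $B(\xi)$ can be diagonalized analytically. This gives \eqref{split}. The bound for other $\xi$ follows from Hypothesis~\ref{h:wt} and compactness. For periodic $Q$ we have $\ell\cG Q=(0,\int_0^p\Pi Q)$, which proves the assertion about $Q$.

For small $\xi\ne0$, the maps $\hat\cG(\xi)$ and $\cH_\xi$ identify the $j$th eigenspace of $\hat\Phi(\xi)$ with $\Rg E_j(\xi)$. Moreover, $\cH_\xi-\cH$ has range in $\C U'$. Letting $\xi\to0$ gives the description of $\cR_j$.
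\end{proof}

\begin{lemma}\label{l:wt}
For bounded $V$ and $\sigma=0,1$, we have $[\cG\Phi^n(\Phi-1)^\sigma V]\lesssim\br n^{-\sigma/2}g_n*[\cG V]$.
\end{lemma}

\begin{proof}
It suffices to bound the integral \eqref{inv} for $A=\Psi^n(\Psi-1)^\sigma$ by a multiple of $\br n^{-\sigma/2}g_n(x)$, where $x=lp$. Moving the whole contour to $\operatorname{Im}\xi=\pm\gamma_0$ gives the bound $\e^{C\br n-\gamma_0|x|}$. By \eqref{g2}, this is enough if $n=0$, or if $|x|\ge Ln$ with $L$ large.

Now let $n\ge1$ and $|x|\le Ln$. Terms of size $\e^{-\eta n}$ are then harmless. By Lemma~\ref{l:spec}, it remains to estimate
\[
\int_{-\delta}^\delta\e^{\ii\xi x+n\lambda_j(\xi)}\big(\e^{\lambda_j(\xi)}-1\big)^\sigma E_j(\xi)\dd\xi
\]
for a small fixed $\delta$. For $|\xi_1|,|\gamma|\le\delta$ and $M$ large,
\[
\operatorname{Re}\lambda_j(\xi_1+\ii\gamma)\le c_j\gamma-\tfrac12d_j\xi_1^2+M\gamma^2 .
\]
Move the segment by $\ii\gamma$, where $\gamma=(x-c_jn)/(2Mn)$ and $M$ is so large that $|\gamma|\le\delta$. The vertical sides contribute $O(\e^{-d_j\delta^2n/2})$. The horizontal side is bounded by a multiple of
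\[
n^{-\frac12}\big(n^{-\frac12}+|\gamma|\big)^\sigma\e^{-\frac{(x-c_jn)^2}{4Mn}}\lesssim\br n^{-\frac\sigma2}g_n(x).\qedhere
\]
\end{proof}

The next lemma explains why conservative forcing terms produce faster decay. For $m=0$, its condition on $Q$ is empty.

\begin{lemma}\label{l:cob}
Let $Q,Q_1\in X$ satisfy $\Pi Q=\partial_xQ_1$. Then $Q=(1-\Phi)Z$ for a bounded function $Z$ with $PZ=0$ and $[\cG Z]\lesssim[Q]+[Q_1]$.
\end{lemma}

\begin{proof}
We have $Q=A(Q,Q_1)$, where
\[
A(Q,Q_1):=Q-\Pi^T\vartheta*\Pi Q+\Pi^T\vartheta'*Q_1 .
\]
This formula defines a local operator on all pairs. It maps periodic pairs to functions whose conserved components have mean zero. By Lemma~\ref{l:spec}, $E_j(0)\hat\cG(0)\hat A(0)=0$.

In a narrow strip, $(1-\hat\Psi(\xi))^{-1}$ is analytic except on $(2\pi/p)\Z$. Its singular part at zero comes from $\sum_jE_j(\xi)/(1-\e^{\lambda_j(\xi)})$, which has a simple pole because $c_j\ne0$. Hence $(1-\hat\Psi)^{-1}\hat\cG\hat A$ is analytic in the strip and defines a local operator. Applying it to $(Q,Q_1)$, we obtain a pair $\mathbf z$ with
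\[
(1-\Psi)\mathbf z=\cG Q,\qquad[\mathbf z]\lesssim[Q]+[Q_1].
\]
Put $Z=(1-P)\cH\mathbf z$. It is bounded since $\mathbf z\in X$, and $[\cG Z]\lesssim[\mathbf z]$ by \eqref{mod}. Applying $\cH$ to the equation for $\mathbf z$ shows that $(1-\Phi)Z-Q$ is a multiple of $U'$. This function belongs to $X$ by \eqref{mod}, so it is zero.
\end{proof}

For $|z|\ge1$ and $z\ne1$, the symbol $(z-\hat\Phi(\xi))^{-1}$ is analytic in a strip. Thus $R(z):=(z-\Phi)^{-1}$ exists on $L^\infty$ and is local.

\begin{lemma}\label{l:out}
For small $a>0$ there is $\beta>0$ such that $R(z):\cD\to L^\infty_a$ extends meromorphically to $|z|>\e^{-\beta}$. Its only pole is a simple pole at $z=1$, whose residue has range $\C U'$. In particular, $\cG R(z)$ is analytic. If $F\in\cD$ and $\cG V=\cG R(z)F|_{z=1}$, then $V$ converges exponentially to an element of $\cR^\pm_{\rm out}$ as $x\to\pm\infty$, where the sign is that of the wave train.
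\end{lemma}

\begin{proof}
Lemmas~\ref{l:wt} and~\ref{l:temp} give $[\cG\Phi^nF]\lesssim\e^{a|x|/2-\beta n}\|F\|_\cD$. Therefore $(1-P)\Phi^nF=O(\e^{-\beta n})$ in $L^\infty_a$, and $P\Phi^nF$ converges at the same rate by \eqref{P}. The series $R(z)F=\sum_nz^{-n-1}\Phi^nF$ now gives the continuation.

Let $\mathbf v=\cG F$. Its transform $\hat{\mathbf v}(\xi)=\sum_l\mathbf v_l\e^{-\ii\xi lp}$ is analytic in a strip. For real $z>1$, the restriction of $\cG R(z)F$ to the cell at $x\in p\Z$ is
\[
\frac p{2\pi}\int_{-\pi/p}^{\pi/p}\e^{\ii\xi x}\big(z-\hat\Psi(\xi)\big)^{-1}\hat{\mathbf v}(\xi)\dd\xi .
\]
For $z$ near $1$, the only poles in a fixed narrow strip are the simple roots
\[
\xi_j(z)=\ii(z-1)/c_j+O((z-1)^2)
\]
of $\e^{\lambda_j(\xi)}=z$. For $\pm x>0$, move the contour to $\operatorname{Im}\xi=\pm\gamma$ with $\gamma>0$ small and fixed. It crosses exactly the poles with $\pm c_j>0$. As $z\downarrow1$, their residues converge to multiples of $E_j(0)\hat{\mathbf v}(0)$, while the remaining integral is uniformly $O(\e^{-\gamma|x|})$. Thus $\cG V$ converges exponentially to a periodic pair in $\sum_{\pm c_j>0}\Rg E_j(0)$. The conclusion follows from $V=\cH\cG V+PV$ and Lemma~\ref{l:spec}.
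\end{proof}

\section{Estimates for the defect}\label{s:defect}

We restore the index $\pm$. Fix $a>0$ so small that Lemma~\ref{l:out} applies and that the operators in \eqref{core} map $L_a^\infty$ boundedly into $L^\infty_{-2a}$. Put $C_\pm=\chi_\pm\Phi-\Phi_\pm\chi_\pm$.

\subsection{Decay near the core}

This is the only place where Hypothesis~\ref{h:ss} enters.

\begin{proposition}\label{p:loc}
There is $\beta>0$ such that for each $F\in\cD$ there is $F_\infty\in\cN$ with
\[
\|\Phi^nF-F_\infty\|_{L^\infty_a}\lesssim\e^{-\beta n}\|F\|_\cD .
\]
\end{proposition}

\begin{proof}
Every bounded function $Y$ satisfies, for $|z|>1$,
\begin{equation}\label{cut}
\chi_\pm Y=R_\pm(z)\big(\chi_\pm(z-\Phi)Y+C_\pm Y\big).
\end{equation}
For large $|z|$, take $Y(z)=(z-\Phi)^{-1}F$ and add the two identities. This gives
\[
(1-K(z))Y(z)=\sum_\pm R_\pm(z)\chi_\pm F,\qquad K(z):=\sum_\pm R_\pm(z)C_\pm .
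\]
The operators $C_\pm:L^\infty_a\to\cD_\pm$ are compact, since the image of a bounded set is bounded in $L^\infty_{-2a}$ and locally equi-Lipschitz on each half-line. By Lemma~\ref{l:out}, $K(z)$ is a meromorphic family of compact operators on $L_a^\infty$ with a residue of finite rank, and $K(z)\to0$ as $z\to\infty$. The meromorphic Fredholm theorem \cite[Appendix~C]{DZ} states that $(1-K(z))^{-1}$ is then meromorphic on the same connected domain. Hence the map $F\mapsto Y(z)$, from $\cD$ to $L^\infty_a$, extends meromorphically to $|z|>\e^{-\beta}$. The identities $(z-\Phi)Y=F$ and \eqref{cut} persist.

Suppose that $Y$ has a pole at $z_0\ne1$ with $|z_0|\ge1$, and let $V\ne0$ be its leading Laurent coefficient. Then $\Phi V=z_0V$ and $\chi_\pm V=R_\pm(z_0)C_\pm V$. Since $R_\pm(z_0)$ is local, $V$ decays exponentially. This contradicts Hypothesis~\ref{h:ss}(i).

To study $z=1$, put $\tilde Y=(1-P)Y$. As $\Phi$ is the identity on $\cN$,
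\begin{equation}\label{quot}
(z-1)PY=PF+P\Phi\tilde Y,\qquad(z-\Phi)\tilde Y=F-PF-P\Phi\tilde Y .
\end{equation}
Suppose that $\tilde Y$ has a pole at $1$, with leading coefficient $V\ne0$. Then $PV=0$ and $(\Phi-1)V=P\Phi V\in\cN$. Apply $\cG_\pm$ to the identity \eqref{cut} for $\tilde Y$. Since $\cG_\pm R_\pm(z)$ is analytic, the leading coefficients satisfy
\[
\cG_\pm\chi_\pm V=\cG_\pm R_\pm(z)\big(C_\pm V-\chi_\pm P\Phi V\big)\big|_{z=1}.
\]
By Lemma~\ref{l:out}, $V$ converges exponentially to elements of $\cR^\pm_{\rm out}$. Hypothesis~\ref{h:ss}(ii) gives $V\in\cN$, so that $V=PV=0$, a contradiction.

Thus $\tilde Y$ is analytic at $1$. By \eqref{quot}, $Y$ has at most a simple pole there, with a residue $F_\infty\in\cN$. Poles are discrete, so after decreasing $\beta$ there are no others in $|z|\ge\e^{-\beta}$. Shrinking the contour in $\Phi^nF=\frac1{2\pi\ii}\oint z^nY(z)\dd z$ to $|z|=\e^{-\beta}$ completes the proof.
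\end{proof}

\subsection{Pointwise bounds for the period map}

\begin{theorem}\label{linear}
For $\sigma=0,1$, $F\in\cD$ and bounded $V$,
\begin{align}
[\cG\Phi^n(\Phi-1)^\sigma F]&\lesssim\br n^{-\frac\sigma2}g_n\,\|F\|_\cD,\label{lin1}\\
[\cG\Phi^n(\Phi-1)^\sigma V]&\lesssim\br n^{-\frac\sigma2}\cK_n[\cG V].\label{lin2}
\end{align}
\end{theorem}

\begin{proof}
\emph{Waves emitted by the core.} Let $\|F\|_\cD=1$ and $Y_n=\Phi^nF-F_\infty$. Then
\[
\chi_\pm Y_{n+1}=\Phi_\pm\chi_\pm Y_n+C_\pm Y_n,\qquad[C_\pm Y_n]\lesssim\e^{-\eta(|x|+n)},
\]
by Proposition~\ref{p:loc}. Also $[\cG_\pm\chi_\pm Y_0]\lesssim\e^{-\eta|x|}$. Duhamel's formula, Lemma~\ref{l:wt} and \eqref{g2} give $[\cG_\pm\chi_\pm Y_n]\lesssim g_n^\pm$. Applying them to
\[
\chi_\pm(Y_{n+1}-Y_n)=(\Phi_\pm-1)\chi_\pm Y_n+C_\pm Y_n
\]
gives $[\cG_\pm\chi_\pm(Y_{n+1}-Y_n)]\lesssim\br n^{-1/2}g_n^\pm$. By \eqref{core}, $\cG Y_n$ differs from $\sum_\pm\cG_\pm\chi_\pm Y_n$ by $O(\e^{-\eta(|x|+n)})$. This proves \eqref{lin1}.

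\emph{General data.} We may assume that $PV=0$. Let $h=[\cG V]$. By \eqref{core}, \eqref{P} and \eqref{slow},
\[
[\cG_\pm\chi_\pm V]\lesssim[\chi_\pm\cG V]+\e^{-\eta|x|}h(0)\lesssim\cE(\chi_\pm h).
\]
Lemma~\ref{l:wt} therefore shows that $V_n^\pm:=\Phi_\pm^n\chi_\pm V$ satisfies
\begin{equation}\label{free}
[\cG_\pm(\Phi_\pm-1)^\sigma V_n^\pm]\lesssim\br n^{-\frac\sigma2}G_nh .
\end{equation}
Remove the phase of these waves at the core and join them by setting $W_n=\sum_\pm\chi_\pm(1-P_\pm)V_n^\pm$. The residual is
\[
F_n:=\Phi W_n-W_{n+1}=\sum_\pm\Big((\Phi\chi_\pm-\chi_\pm\Phi_\pm)(1-P_\pm)V_n^\pm+\chi_\pm P_\pm(\Phi_\pm-1)V_n^\pm\Big).
\]
Also put $F_{-1}:=V-W_0=\sum_\pm\chi_\pm P_\pm\chi_\pm V$, so that $\|F_{-1}\|_\cD\lesssim h(0)\lesssim G_0h(0)$.

Both $W_n$ and $F_n$ are fixed linear functions of $(V_n^+,V_n^-)$. Hence \eqref{core}, \eqref{P} and \eqref{free} give
\begin{align*}
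[\cG W_n]&\lesssim G_nh,&[\cG(W_{n+1}-W_n)]&\lesssim\br n^{-\frac12}G_nh,\\
\|F_n\|_\cD&\lesssim G_nh(0),&\|F_{n+1}-F_n\|_\cD&\lesssim\br n^{-\frac12}G_nh(0).
\end{align*}
Since
\[
\Phi^nV=W_n+\sum_{s=-1}^{n-1}\Phi^{n-1-s}F_s,
\]
the case $\sigma=0$ of \eqref{lin2} follows from \eqref{lin1}.

For $\sigma=1$, we may assume $n\ge4$ by \eqref{mod}. For each integer $l\in[n/4,n/2]$, summation by parts gives
\[
\Phi^n(\Phi-1)V=W_{n+1}-W_n+\sum_{s=-1}^{l-1}\Phi^{n-1-s}(\Phi-1)F_s+\sum_{s=l}^{n-1}\Phi^{n-1-s}(F_{s+1}-F_s)+\Phi^{n-l}F_l .
\]
By \eqref{lin1} and the bounds above, all terms but the last contribute $O(\br n^{-1/2}\cK_nh)$. The last contributes $O(g_{n-l}\,G_lh(0))$, and the average of this over $l$ is $O(n^{-1}\cK_nh)$.
\end{proof}

\begin{corollary}\label{c:force}
Let $q\ge0$ be integrable, and suppose that $\Pi Q=\partial_xQ_1$ and $[Q]+[Q_1]\lesssim\cE q$. Then there is $F$, independent of $n$, with $\|F\|_\cD\lesssim\cE q(0)$ and
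\[
[\cG\Phi^nQ]\lesssim\br n^{-\frac12}\cK_nq+g_n\,\cE q(0),\qquad|P\Phi^n(Q-F)|\lesssim\cK_nq(0).
\]
\end{corollary}

\begin{proof}
Write $Q=(1-\Phi_\pm)Z_\pm$ as in Lemma~\ref{l:cob}, and put $Z=\sum_\pm\chi_\pm Z_\pm$. Then
\[
Q=(1-\Phi)Z+F,\qquad F:=\sum_\pm(\Phi\chi_\pm-\chi_\pm\Phi_\pm)Z_\pm .
\]
Since $P_\pm Z_\pm=0$, \eqref{core} and \eqref{P} give $[\cG Z]\lesssim\cE q$ and $\|F\|_\cD\lesssim\cE q(0)$. The first estimate follows from Theorem~\ref{linear}. The second follows from \eqref{P} applied to $\Phi^nZ$, together with \eqref{lin2}.
\end{proof}

\section{Nonlinear stability}\label{s:nl}

\subsection{Evolution over one period}

Given a bounded function $u_0$ and a Lipschitz function $\psi$, define
\begin{equation}\label{wdef}
w:=(1-\psi')\big(u_0(\cdot-\psi)-U\big),\qquad V:=w+\psi U',\qquad h:=[(w,\psi')].
\end{equation}
The Jacobian factor in $w$ makes this representation compatible with the conservation laws. The rate $\eta$ in the definition of $h$ is fixed from now on. It is small enough for the following lemma.

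\begin{lemma}\label{l:step}
Suppose that $\delta:=\|(w,\psi')\|_X$ is sufficiently small. Then the solution $u$ with initial value $u_0$ exists on $[0,2]$. Put
\[
\tau:=\tau(\Phi V),\qquad\tilde\psi:=\psi[\Phi V],\qquad\tilde w:=(1-\tilde\psi')\big(u(\cdot-\tilde\psi,1-\tau)-U\big).
\]
Then $Q:=\tilde w-w[\Phi V]$ satisfies
\begin{equation}\label{quad}
\Pi Q=\partial_xQ_1,\qquad|Q|+|Q_1|\lesssim h\,(h+h(0))
\end{equation}
for some function $Q_1$. Moreover, for $\pm x\ge0$, $|y-x|\le1$ and $0\le t\le2$,
\begin{equation}\label{first}
|\tau|\lesssim h(0),\qquad\big|\tilde\psi(x)-\psi(x)-\tau/k_\pm\big|+|\tilde\psi'(x)|+|u(y-\psi(x),t)-\bar u(y,t)|\lesssim h(x).
\end{equation}
\end{lemma}

\begin{proof}
Translating $u$ and adding the corresponding constant to $\psi$ adds the same constant to $\tilde\psi$. It leaves $w$, $h$, $\tau$, $\tilde w$ and $Q$ unchanged. To prove the estimates at a point $x_0$, we may therefore assume that $\psi(x_0)=0$. Taking $x_0=0$ gives $|\tau|\lesssim h(0)$. Now let $x_0$ be arbitrary. Write $\mu=h(x_0)$ and $\|\cdot\|_\nu=\|\cdot\|_{\nu,x_0}$, and let $k=k_\pm$ according to the sign of $x_0$.

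\emph{Comparison with the linear flow.} We have $|\psi|+|u_0-U|\lesssim\delta$ everywhere, so $u$ exists and stays close to $\bar u$ on $[0,2]$. By \eqref{slow}, the functions $\psi$, $V$ and $u_0-U$ are $O(\mu)$ in the norm $\|\cdot\|_{1/2}$. The difference $v=u-\bar u$ solves a linear parabolic system with bounded coefficients, so $\|v(t)\|_{1/2}\lesssim\mu$ on $[0,2]$. Each derivative of $v$ obeys the same bound on $[\frac12,2]$.

Differentiation verifies the exact identity
\[
v(0)=V+B',\qquad B(x):=\int_{x-\psi(x)}^x\big(u_0(y)-U(x)\big)\dd y .
\]
Here $B(x_0)=0$ and $\|B\|_1\lesssim\mu^2$. Duhamel's formula and \eqref{parab} yield
\begin{equation}\label{lincomp}
\|v(t)-\Phi(t,0)V\|_1\lesssim t^{-\frac1{2r}}\mu^2,\qquad0<t\le2 .
\end{equation}
By \eqref{slow}, $|\tau|\e^{-\eta|x_0|}\lesssim\mu$. The definition of $\psi[\cdot]$ and the decay of $\dot U+U'/k$ then give $\tilde\psi(x_0)=\tau/k+O(\mu)$. By \eqref{mod}, $\tilde\psi'$ and $w[\Phi V]$ are $O(\mu)$ at $x_0$. This proves \eqref{first}.

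\emph{The bound for $Q$.} In this step, $\tilde\psi$ is evaluated at $x_0$. For a smooth function $H(x,t)$, let
\[
\Gamma[H]:=H(x_0-\tilde\psi,-\tau)-(H-\tilde\psi H_x-\tau H_t)(x_0,0).
\]
Suppose that the second derivatives of $H$ are bounded and that $\partial_t+k^{-1}\partial_x$ applied to $(H_x,H_t)$ is $O(\e^{-\eta|x_0|})$ near $x_0$. Use Taylor's formula with
\[
\tilde\psi\partial_x+\tau\partial_t=(\tilde\psi-\tau/k)\partial_x+\tau(\partial_t+k^{-1}\partial_x).
\]
It gives
\begin{equation}\label{Gamma}
|\Gamma[H]|\lesssim\mu^2+|\tau|(\mu+|\tau|)\e^{-\eta|x_0|}\lesssim\mu(\mu+|\tau|).
\end{equation}
In particular, there is no term of size $\tau^2$ in the far field. This applies to $H=\bar u$. By \eqref{lincomp} and the bounds on the derivatives of $v$,
\[
v(x_0-\tilde\psi,1-\tau)=\Phi V(x_0)+O(\mu(\mu+|\tau|)).
\]
Since $\Phi V=w[\Phi V]+\tilde\psi U'+\tau\dot U$, we conclude that
\[
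u(x_0-\tilde\psi,1-\tau)-U(x_0)=w[\Phi V](x_0)+\Gamma[\bar u]+O(\mu(\mu+|\tau|)).
\]
Multiplying by $1-\tilde\psi'$ gives $|Q(x_0)|\lesssim\mu(\mu+|\tau|)$.

\emph{Conservation form.} By \eqref{flux} there is a potential $\cM$ with $\cM_x=\Pi u$ and $\cM_t=\cF(u)$. It is Lipschitz in $x$, and its averages against test functions in $x$ are Lipschitz in $t$, so it is continuous up to $t=0$. Let $\bar\cM$ be a potential for $\bar u$. Then $\bar\cM(x,t+1)=\bar\cM(x,t)+\bar J$ for a constant $\bar J$.

The definition \eqref{wdef} gives
\[
\Pi V=\partial_x\big(\cM(x-\psi,0)+\psi\,\Pi U\big)-\Pi U .
\]
The analogous identity holds for $\tilde w+\tilde\psi U'=\Phi V-\tau\dot U+Q$. Subtracting the two and using \eqref{J}, we obtain $\Pi Q=\partial_xQ_1$ with
\[
Q_1:=\cM(x-\tilde\psi,1-\tau)-\cM(x-\psi,0)+(\tilde\psi-\psi)\Pi U+\tau\cF(\bar u)(x,0)-JV-\bar J .
\]
Because $JU'=0$, this function is also unchanged by the normalization of $\psi$.

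Put $\cM^v=\cM-\bar\cM$ and $S=\cM^v(\cdot,1)-\cM^v(\cdot,0)-JV$. As $\psi(x_0)=0$,
\[
Q_1(x_0)=\Gamma[\bar\cM]+\big(\cM^v(x_0-\tilde\psi,1-\tau)-\cM^v(x_0,1)\big)+S(x_0).
\]
The gradient of $\bar\cM$ is $(\Pi\bar u,\cF(\bar u))$, so \eqref{Gamma} applies to the first term. The second term is $O(\mu(\mu+|\tau|))$, since the gradient of $\cM^v$ is $O(\mu)$ near $(x_0,1)$. Finally,
\[
S=\int_0^1\big(\cF(u)-\cF(\bar u)-\cF'(\bar u)\Phi(t,0)V\big)\dd t .
\]
The integrand is a sum of $x$-derivatives of functions bounded by $C(|v-\Phi(t,0)V|+|v|^2)$. By \eqref{lincomp}, the average $\vartheta*(S+\Pi B)(x_0)$ is therefore $O(\mu^2)$. The derivative
\[
\partial_x(S+\Pi B)=\Pi(v(1)-\Phi V)
\]
is also $O(\mu^2)$ on bounded neighborhoods of $x_0$. Since $B(x_0)=0$, it follows that $S(x_0)=O(\mu^2)$. This proves \eqref{quad}.
\end{proof}

\subsection{Nonlinear iteration}

Start at $t_0=0$ with $u_0$ and $\psi_0$. As long as the smallness condition holds, apply Lemma~\ref{l:step} to $u(\cdot,t_n)$ and $\psi_n$. Denote the resulting quantities by $w_n$, $V_n$, $h_n$, $\tau_n$ and $Q_n$, and set
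\[
t_{n+1}=t_n+1-\tau_n,\qquad\psi_{n+1}=\psi[\Phi V_n],\qquad\varphi_n=n-t_n .
\]
Then $V_{n+1}=\Phi V_n-\tau_n\dot U+Q_n$, and so
\begin{equation}\label{duh}
V_n+\varphi_n\dot U=\Phi^nV_0+\sum_{s<n}\Phi^{n-1-s}Q_s .
\end{equation}
Put
\[
q_s:=h_s(h_s+h_s(0)),\qquad b_s:=\cE q_s(0),\qquad I_n:=\sum_{s<n}\br{n-s}^{-\frac12}\cK_{n-s}q_s .
\]
For $n\ge1$ we have $(w_n,\psi_n')=\cG V_n-\cG Q_{n-1}+(Q_{n-1},0)$, and hence $h_n\lesssim[\cG V_n]+\cE q_{n-1}$. Also $[\cG V_0]\lesssim\cE h_0$. Applying Theorem~\ref{linear} and Corollary~\ref{c:force} to \eqref{duh} gives
\begin{equation}\label{master}
h_n\lesssim\cK_nh_0+I_n+\sum_{s<n}b_s\,g_{n-s}.
\end{equation}
The rate $\eta$ in the kernels of this inequality is now fixed. Define
\[
\zeta_n:=\max_{s\le n}\Big(\|h_s\|_{L^1}+\br s^{\frac12}\|h_s\|_{L^\infty}\Big)+\sup_x\Big(\sum_{s\le n}h_s(x)^2\Big)^{\frac12}.
\]

\begin{proposition}\label{p:it}
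For $\eps$ small, the iteration is defined for all $n$, and $\zeta_n\lesssim\eps$.
\end{proposition}

\begin{proof}
Since $\zeta_0\lesssim\eps$, it suffices to show that $\zeta_{n_0+1}\lesssim\eps+\zeta^2$ whenever $\zeta:=\zeta_{n_0}$ is small. For $s\le n_0$,
\begin{equation}\label{qb}
\|q_s\|_{L^1}\lesssim\zeta^2\br s^{-\frac12},\qquad\|q_s\|_{L^\infty}+b_s\lesssim\zeta^2\br s^{-1},\qquad\sum_{s\le n_0}b_s\lesssim\zeta^2 .
\end{equation}
The last bound uses the second part of $\zeta$. We estimate the three terms of \eqref{master} for $n\le n_0+1$. By \eqref{K}, the first contributes $O(\eps)$.

By \eqref{g1} and \eqref{qb}, the third term is $O(\zeta^2)$ in $L^1$, and its sum over $n$ at fixed $x$ is $O(\zeta^2)$. Its supremum is bounded by a multiple of
\[
\br n^{-\frac12}\sum_{s\le n/2}b_s+\zeta^2\br n^{-1}\sup_x\sum_lg_l(x)\lesssim\zeta^2\br n^{-\frac12}.
\]

For the second term, \eqref{K} gives
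\begin{equation}\label{Iest}
\begin{aligned}
\|I_n\|_{L^1}&\lesssim\zeta^2\sum_{s<n}\br{n-s}^{-\frac12}\br s^{-\frac12}\lesssim\zeta^2,\\
\|I_n\|_{L^\infty}&\lesssim\zeta^2\sum_{s\le n/2}\br{n-s}^{-1}\br s^{-\frac12}+\zeta^2\sum_{n/2<s<n}\br{n-s}^{-\frac12}\br s^{-1}\lesssim\zeta^2\br n^{-\frac12}.
\end{aligned}
\end{equation}
By the Cauchy--Schwarz inequality and the boundedness of $\cK_l$ on $L^\infty$,
\[
I_n(x)^2\lesssim\Big(\sum_{s<n}\br{n-s}^{-1}\br s^{-\frac14}\Big)\sum_{s<n}\br s^{\frac14}\cK_{n-s}(q_s^2)(x).
\]
The first factor is bounded. Summing over $n$ and using the last bound in \eqref{K}, we get
\[
\sum_{n\le n_0+1}I_n(x)^2\lesssim\sum_{s\le n_0}\br s^{\frac14}\|q_s^2\|_{L^1}\lesssim\zeta^4\sum_s\br s^{-\frac54}\lesssim\zeta^4.\qedhere
\]
\end{proof}

Since $|\tau_n|\le\frac12$, we have $t_n\to\infty$, and the solution is global.

\subsection{Convergence of the space and time shifts}

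The estimate \eqref{Iest} shows that $\sqrt n\,I_n(0)$ is bounded. To obtain an asymptotic position we need slightly more.

\begin{lemma}\label{l:off}
For $\eps$ small, $\sqrt n\,I_n(0)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\Omega_n(R)$ be the set of $x$ with $|x-cn|\le R\sqrt n$ for at least one of the speeds $c=c_j^\pm$. For a sequence $f=(f_n)$ of nonnegative functions, put
\[
\mu(f):=\lim_{R\to\infty}\limsup_{n\to\infty}\sup_{x\notin\Omega_n(R)}\sqrt n\,f_n(x).
\]
Since $0\notin\Omega_n(R)$ for large $n$, it suffices to show that $\mu(I)=0$.

Clearly $\mu(g)=0$. If $f$ is bounded with compact support, then $\cK_nf\le C_f\,g_n$. By density in $L^1$ and \eqref{K}, $\mu$ vanishes on the first term of \eqref{master}. It vanishes on the third term too. Indeed, each fixed $s$ contributes zero, the terms with $S<s\le n/2$ contribute $O(\sum_{s>S}b_s)$, and the terms with $s>n/2$ sum to $O(1/n)$. Therefore $\mu(h)\lesssim\mu(I)$.

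Fix a small $\delta>0$. Choose $R$ so that $h_s\le(\mu(h)+\delta)\br s^{-1/2}$ outside $\Omega_s(R)$ for large $s$. This includes the point $x=0$, so
\[
q_s\lesssim(\mu(h)+\delta)\br s^{-\frac12}h_s+\br s^{-1}1_{\Omega_s(R)} .
\]
We use this for $\delta n\le s\le(1-\delta)n$. As in \eqref{Iest}, the other values of $s$ contribute $O(\sqrt\delta)$ to $\sqrt n\,I_n$. Thus, for large $n$,
\begin{equation}\label{offI}
\sqrt n\,I_n\le C\sqrt\delta+C\eps(\mu(h)+\delta)+\frac{C_\delta}n\sum_{s\le n}\cK_{n-s}1_{\Omega_s(R)} .
\end{equation}

Let $S_n=\sum_{s\le n}g_{n-s}*1_{\Omega_s(R)}$. Since $\omega_l(y)\ge\frac12(|y|/\br n^{1/2}-1)$ for $l\le n$,
\[
S_n(x)\le C_R\sum_{c,c'}\sum_{s\le n}\exp\Big(-\eta\,\frac{|x-c'(n-s)-cs|}{\br n^{1/2}}\Big)\le C_R\Big(\br n^{\frac12}+\br n\sum_c\e^{-\eta|x-cn|/\br n^{1/2}}\Big).
\]
Here $c$ and $c'$ range over all the speeds, and the two terms on the right come from $c\ne c'$ and $c=c'$. In particular, $S_n(0)\le C_R\br n^{1/2}$. By the definition of $\cK_n$ and \eqref{g1},
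\[
\sum_{s\le n}\cK_{n-s}1_{\Omega_s(R)}\le S_n+\sum_{l\le n}g_{n-l}\,S_l(0)\le S_n+C_R\br n^{\frac12}.
\]
Hence the last term of \eqref{offI} does not contribute to $\mu(I)$. Letting $\delta\to0$, we find $\mu(I)\lesssim\eps\mu(h)\lesssim\eps\mu(I)$. As $\mu(I)$ is finite, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply $P$ to \eqref{duh}. The left side becomes $\psi_n(0)U'+\varphi_n\dot U+O(h_n(0))$. Let $F_s$ be the function associated with $Q_s$ by Corollary~\ref{c:force}. The right side becomes
\[
P\Phi^nV_0+\sum_{s<n}P\Phi^{n-1-s}F_s+O\big(\br n^{\frac12}I_n(0)\big).
\]
The increments of the first term are $O(\cK_nh_0(0))$ by \eqref{P} and \eqref{lin2}, so they have sum $O(\eps)$ by \eqref{K}. The second term is $O(\eps^2)$ and converges, by Proposition~\ref{p:loc}, the bound $\sum_s\|F_s\|_\cD\lesssim\sum_sb_s\lesssim\eps^2$, and dominated convergence. The third term is $O(\eps^2)$ and tends to zero by Lemma~\ref{l:off}. Thus $\psi_n(0)$ and $\varphi_n$ are $O(\eps)$ and converge. Since $\|\psi_n'\|_{L^1}\lesssim\eps$, we also have $|\psi_n|\lesssim\eps$.

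Define $\psi(x,t)$ and $\varphi(t)$ by linear interpolation between the times $t_n$. Let $t=(1-\alpha)t_n+\alpha t_{n+1}$ with $0\le\alpha<1$. By \eqref{first},
\begin{align*}
u(x-\psi(x,t),t)&=\bar u\big(x-\alpha(\psi_{n+1}-\psi_n)(x),\,t+\varphi_n\big)+O(h_n(x))\\
&=\bar u(x,t+\varphi_n+\alpha\tau_n)+O(h_n(x)).
\end{align*}
The second equality uses $\psi_{n+1}-\psi_n=\tau_n/k_\pm+O(h_n)$ and $\bar u_t+\bar u_x/k_\pm=O(\e^{-\eta|x|})$. Together with \eqref{first}, this shows that
\begin{equation}\label{interp}
\Delta(x,t)\lesssim h_n(x),\qquad|\varphi'(t)|+|\psi_t(0,t)|\lesssim h_n(0),\qquad t_n\le t<t_{n+1}.
\end{equation}
The decay estimates follow from Proposition~\ref{p:it} and interpolation in $p$. Since $\psi_x\to0$ uniformly, $\psi(\cdot,t)\to\psi_\infty$ locally uniformly. This gives the last assertion.
\end{proof}

\subsection{Pointwise bounds for sources}\label{s:ptw}

\begin{proof}[Proof of Theorem~\ref{source}]
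Since all characteristics are outgoing,
\begin{equation}\label{wrong}
g_n^\pm(x)\lesssim\e^{-\eta(|x|+n)}\qquad\text{for }\pm x\le0 .
\end{equation}
For $|\gamma|\le\eta/4$ we have $\gamma y-\frac\eta2\omega_n(y)\le\gamma^2\br n/\eta$. Hence
\begin{equation}\label{moment}
\e^{\gamma x-n\Lambda_\pm(\gamma)}g_n^\pm(x)\lesssim\tilde g_n^\pm(x),\qquad\Lambda_\pm(\gamma):=\max_j(c_j^\pm\gamma)+\gamma^2/\eta,
\end{equation}
where $\tilde g_n^\pm$ is defined with $\eta/2$ in place of $\eta$.

\emph{Exponential decay at the core.} Choose $a>0$ smaller than the rate in \eqref{wrong} and so small that $\Lambda_\pm(\mp a)<0$. By \eqref{moment} and \eqref{g1}, the norm of $\cK_n$ on $L^\infty_a$ is $O(\e^{-2\beta n})$ for some $\beta>0$. We have $q_s\lesssim\eps\br s^{-1/2}h_s$ and $b_sg_{n-s}\lesssim\cK_{n-s}q_s$. So \eqref{master} implies
\[
\|h_n\|_{L^\infty_a}\lesssim\eps\e^{-2\beta n}+\eps\sum_{s<n}\e^{-2\beta(n-s)}\|h_s\|_{L^\infty_a}.
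\]
For small $\eps$, induction gives $\|h_n\|_{L^\infty_a}\lesssim\eps\e^{-\beta n}$. By \eqref{interp}, $\psi(0,t)$ and $\varphi(t)$ converge exponentially.

\emph{Gaussian bounds.} We treat $x>0$; the other side is symmetric. By \eqref{wrong} and the preceding step,
\[
b_s\lesssim\eps\e^{-\beta s},\qquad G_lh_s(0)\lesssim\eps\e^{-\eta l-\beta s},\qquad g_l^-*(\chi_-h_s)(x)\lesssim\eps\e^{-\eta(x+l)-\beta s}.
\]
Also $g_l\lesssim g_l^+$ on $x>0$. Inserting these bounds into \eqref{master} and using \eqref{g2}, we obtain
\[
\chi_+h_n\lesssim\eps g_n^++g_n^+*(\chi_+h_0)+\eps\sum_{s<n}\br{n-s}^{-\frac12}\br s^{-\frac12}g_{n-s}^+*(\chi_+h_s).
\]
Use \eqref{moment} with the rate $\eta$ of this inequality. Then $H_n:=\e^{\gamma x-n\Lambda_+(\gamma)}\chi_+h_n$ satisfies the same inequality with $\tilde g^+$ in place of $g^+$. The sums in \eqref{Iest} and induction give, for small $\eps$ and uniformly in $|\gamma|\le\eta/4$,
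\[
\|H_n\|_{L^1}+\br n^{\frac12}\|H_n\|_{L^\infty}\lesssim\eps+\|H_0\|_{L^1}.
\]
The right side is $O(\eps)$ for $\gamma\le0$. In case (ii), it is $O(\eps)$ for small $\gamma>0$ as well.

Take $\gamma\le0$ to the left of the fan and $\gamma\ge0$ to its right. With $\rho=\rho(x,n)$, this gives
\[
h_n(x)\lesssim\eps\br n^{-\frac12}\e^{-|\gamma|\rho+n\gamma^2/\eta}.
\]
Choose $|\gamma|=\eta'\rho/(\br n+\rho)$ with $\eta'>0$ small. The exponent is then at most $-\frac12\eta'\omega_n(\rho)$. Inside the fan, take $\gamma=0$. By \eqref{interp}, this proves \eqref{ptw} in the stated regions.

\emph{The shifts.} We use
\[
\int_\rho^\infty\br n^{-\frac12}\e^{-\eta\omega_n(y)}\dd y\lesssim\e^{-\eta\omega_n(\rho)/2}.
\]
Between the fans, integrate the bound on $\psi_x$ from $0$ to $x$. There $\rho\lesssim t$, so the exponentially small errors at the core are $O(\eps\theta)$. This gives $|\psi-\psi_\infty|+|\varphi-\varphi_\infty|\lesssim\eps\theta$, and (i) follows.

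In case (ii), the function $\psi-\varphi/k_\pm$ vanishes initially, and its time derivative is bounded by $\Delta$. It therefore tends to zero as $x\to\pm\infty$. Integrating $\psi_x$ from infinity gives $|\psi-\varphi/k_\pm|\lesssim\eps\theta$ beyond the fans. There
\[
\bar u(x,t+\varphi)-\bar u(x-\psi,t)=O\big(|\psi-\varphi/k_\pm|+\eps\e^{-\eta|x|}\big)=O(\eps\theta),
\]
which completes the proof.
\end{proof}

\section{Discussion and open problems}

As in \cite{BNSZ}, spectral stability is an assumption, and we have not verified it for a particular model. We have also taken the nonlinearity to be smooth, whereas $C^3$ suffices in \cite{BNSZ}.

Hypothesis~\ref{h:ss}(ii) excludes the analogues of overcompressive shocks, which come in families with the same end states. Such a family would require further modulation parameters. Their variation produces an error at the core that is linear in $h_n$, and our estimates do not show that this error is summable in time. We do not treat coinciding speeds either. The condition $c_j^\pm\ne0$ is used throughout, so contact defects also lie outside our results.

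Theorem~\ref{source} bounds the waves in the fans but does not identify their shape. In view of \cite{BNSZ2,JNRZ}, we expect one self-similar Burgers wave on each outgoing characteristic. Finally, the perturbations considered here have an integrable phase gradient. For wave trains without conservation laws, much less localization is needed \cite{dR,AdR}. When $m\ge1$, our iteration uses integrability to obtain the decay rate $t^{-1/2}$, and we do not know how far this assumption can be relaxed.

\end{document}
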